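# A short proof that nearly shortest self-avoiding walks can be sampled in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pegden and Sevekari showed that, given two points of $\mathbb Z^2$ at distance $n$, one can sample in polynomial time a uniformly random self-avoiding walk between them of length at most $n+Cn^{1-\varepsilon}$. We give a self-contained proof from two elementary counting arguments: one inserts a detour and the other deletes a loop. The same proof covers all lengths up to $1.02\,n$.

## 1. Introduction

Throughout, $z=(n_1,n_2)\in\mathbb Z^2$ with $n_1,n_2\ge 0$ and $n=n_1+n_2\ge1$. Other endpoints reduce to this case by symmetry.

### Previous work

The following is the main theorem of Pegden and Sevekari [8]. To my knowledge it is the best previous result on this problem, and theirs is the only previous proof.

**Theorem A (Pegden–Sevekari).** *For all $C,\varepsilon>0$ there is a randomized algorithm which, given $z$, outputs a uniformly random self-avoiding walk from $0$ to $z$ of length at most $n+Cn^{1-\varepsilon}$. With high probability it runs in time polynomial in $n$.*

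Their algorithm uses dynamic programming to sample a walk without short loops, and repeats until the walk is self-avoiding. We use the same scheme. The difficulty is to show that a trial often succeeds. For this one needs to know that the number of walks grows quickly with their length.

In [8, §3], a walk is lengthened by pushing one edge sideways. This move is impossible along a staircase, so the authors must show that most walks have many usable edges. Their proof has the following ingredients:

- a coupling and Hoeffding's inequality, to control the corners of a random shortest path;
- a map assigning a shortest "base path" to each self-avoiding walk, and a bound on its fibres;
- a matching of base-path edges to walk edges, with a case analysis of blocked edges;
- binomial estimates for many simultaneous moves;
- an induction comparing self-avoiding walks with walks without short loops [8, §4].

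### What is new

Two observations make all of these ingredients unnecessary.

1. Wherever a walk crosses a diagonal strip of width three without stepping back, the crossing can be replaced by a five-step detour, whatever its shape. So **every** nearly shortest walk can be lengthened in many places.
2. The detour creates no loop. So it applies directly to the walks that the dynamic program samples, and a union bound controls the rejection probability.

The resulting proof also gives more. The excess length may be linear in $n$, and the exponent of the running time is an absolute constant.

**Theorem B.** *There is a randomized algorithm which, given $z$ and an integer $L$ with $n\le L\le 1.02\,n$, outputs an exactly uniform self-avoiding walk from $0$ to $z$ of length at most $L$. Its running time is polynomial in $n$, both in expectation and with probability at least $1-2^{-n}$.*

**Theorem B implies Theorem A.** If $Cn^{1-\varepsilon}\le n/50$, take $L=\lfloor n+Cn^{1-\varepsilon}\rfloor$. Otherwise $n<(50C)^{1/\varepsilon}$ is bounded by a constant, so we can list all the walks and choose one. ∎

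Sections 2 and 3 prove Theorem B and use no outside results. The separate results of [8] on partitions of the Aztec diamond are not treated here.

### Sources of ideas

The sampling scheme, and the plan of weighing loop deletion against local lengthening, come from [8]. Lemma 2 is a form of the loop-removal inequality in [8, §4]. Walks without short loops go back to Fisher and Sykes [3], and loop erasure for them appears in [4]. Comparing lengths $m$ and $m+2$ by a local replacement is an idea of Kesten [5]; see also [6]. Levels crossed only once are standard in the renewal theory of self-avoiding walks [2], and are used to find nearly shortest paths in [1]. Sampling from a table of counts is classical [7].

## 2. Most walks without short loops have no loops

A *walk* of length $m$ is a sequence $\omega=(\omega_0,\dots,\omega_m)$ of points of $\mathbb Z^2$ in which consecutive points are neighbours. A *loop* of $\omega$ is a segment $(\omega_s,\dots,\omega_t)$ with $s<t$ and $\omega_s=\omega_t$. Its length $t-s$ is even. A walk is *self-avoiding* if it has no loop.

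The *height* of $(x,y)$ is $x+y$. The two *forward* steps, right and up, raise the height by one. The two *back* steps, left and down, lower it by one. So a walk from $0$ to $z$ has length $n+2k$, where $k$ is its number of back steps.

Fix an integer $\ell\ge1$, and call a walk *admissible* if it has no loop of length at most $2\ell$. Every self-avoiding walk is admissible. Let $W_k$ be the set of admissible walks from $0$ to $z$ of length $n+2k$. Put $w_k=|W_k|$, and let $p_k$ be the number of self-avoiding walks in $W_k$.

**Lemma 1 (insert a detour).** *For $k\ge1$,*
$$(n-3k)\,w_{k-1}\le 3k\,w_k .$$

*Proof.* Let $\omega\in W_{k-1}$. Call $i\in\{0,\dots,n-3\}$ *free* if no back step of $\omega$ lands at height $i$, $i+1$ or $i+2$. Each back step rules out at most three values of $i$. Hence at least $(n-2)-3(k-1)\ge n-3k$ values are free.

Let $i$ be free. When $\omega$ first steps from height $i$ to height $i+1$, its next two steps must be forward. After that it never goes below height $i+3$. So $\omega$ consists of an initial part at heights $\le i$, then three forward steps, then a final part at heights $\ge i+3$.

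Two of the three steps are equal, so they are $a,a,c$ in some order, possibly with $c=a$. Let $b$ be the forward step other than $a$. Replace the three steps by the five steps
$$b,\quad a,\quad -b,\quad a,\quad c,$$
which have the same sum. When $a$ is the step to the right, the detour looks like this:

```
    1---2                    1---2   5
    |   |                    |   |   |
    0   3---4---5            0   3---4

        c = a                    c = b
```

If the detour starts at $u$, its inner vertices are $u+b$, $u+a+b$, $u+a$ and $u+2a$. These are distinct. They lie at heights $i+1$ and $i+2$, which neither the initial nor the final part visits. Hence every loop of the new walk $\omega'$ lies within the initial part or within the final part, and was already a loop of $\omega$. Thus $\omega'\in W_k$.

To recover $(\omega,i)$ from $\omega'$, it suffices to know which of its $k$ back steps is the middle step of the detour, and the original order of $a,a,c$. There are at most three orders. So each $\omega'\in W_k$ comes from at most $3k$ pairs $(\omega,i)$, while there are at least $(n-3k)w_{k-1}$ pairs. ∎

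**Lemma 2 (delete a loop).** *For $k\ge0$,*
$$w_k-p_k\le (n+2k)\sum_{\ell<j\le k}16^j\,w_{k-j}.$$

*Proof.* Let $m=n+2k$, and suppose $\omega\in W_k$ is not self-avoiding. Choose a loop $(\omega_s,\dots,\omega_t)$ with $s$ as small as possible. Its length is $2j$ for some $j>\ell$. Deleting it leaves a walk
$$\omega'=(\omega_0,\dots,\omega_{s-1},\omega_t,\dots,\omega_m)$$
from $0$ to $z$ of length $n+2(k-j)$. In particular $j\le k$.

By the choice of $s$, each of $\omega_0,\dots,\omega_{s-1}$ is visited only once. So every loop of $\omega'$ lies within $(\omega_t,\dots,\omega_m)$ and is a loop of $\omega$. Thus $\omega'\in W_{k-j}$.

Given $j$, the walk $\omega$ is determined by $\omega'$, the index $s$ (at most $m$ choices) and the $2j$ deleted steps (at most $4^{2j}=16^j$ choices). ∎

**Proposition 3.** *For $0\le k\le n/100$,*
$$w_k-p_k\;\le\;4n\left(\frac{50k}{n}\right)^{\ell+1}w_k\;\le\;\frac{2n}{2^{\ell}}\,w_k .$$

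*Proof.* Put $\theta=50k/n\le\frac12$. For $1\le i\le k$, Lemma 1 gives
$$16\,w_{i-1}\le\frac{48\,i}{n-3i}\,w_i\le\frac{48\,k}{0.97\,n}\,w_i\le\theta\,w_i .$$
Hence $16^jw_{k-j}\le\theta^jw_k$ for $1\le j\le k$. Since $n+2k\le 2n$, Lemma 2 gives
$$w_k-p_k\le 2n\,w_k\sum_{j>\ell}\theta^j\le 4n\,\theta^{\ell+1}w_k .$$
The second inequality of the proposition follows from $\theta\le\frac12$. ∎

## 3. The sampler: proof of Theorem B

Take $\ell=\lceil\log_2(4n)\rceil$. Let $W$ be the set of admissible walks from $0$ to $z$ of length at most $L$. It is nonempty and contains every walk we wish to sample. It is a disjoint union of sets $W_k$ with $k\le n/100$. So by Proposition 3, **at least half of the walks in $W$ are self-avoiding.**

**Counting $W$.** Consider an admissible walk of length $t\le L$ starting at $0$. Define its *state* to be $t$ together with the sequence of its last $2\ell$ vertices (all its vertices, if there are fewer). A further step keeps the walk admissible exactly when it avoids these vertices. Therefore the number $F(\sigma)$ of ways to complete the walk to a member of $W$ depends only on its state $\sigma$, and
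$$F(\sigma)=\mathbf 1[\sigma\text{ ends at }z]+\sum_{\sigma\to\sigma'}F(\sigma').\tag{1}$$
The sum is over the at most four states reached by one admissible step. It is empty when $t=L$.

A state is specified by $t$, the current vertex and fewer than $2\ell$ steps. So there are $O(n^3 16^\ell)=O(n^7)$ states. Each $F(\sigma)$ is at most $4^{L+1}$, so it has $O(n)$ bits. We can thus compute all values of $F$ in polynomial time, in order of decreasing $t$. The value at the initial state is $|W|$.

**Indexing $W$.** Order $W$ lexicographically by step sequences. Given $1\le r\le|W|$, we find the $r$-th walk as follows, starting from the initial state. Go through the options in (1) in order: first stopping, then each step. If $r$ exceeds the count of an option, subtract that count from $r$ and pass to the next option. Otherwise take the option, and, unless it was to stop, repeat from the new state. This takes polynomial time.

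**Sampling.** Let $q=\lceil\log_2|W|\rceil$. In one *trial*, use $q$ fair bits to choose $r$ uniformly from $\{1,\dots,2^q\}$. If $r\le|W|$ and the $r$-th walk is self-avoiding, output that walk. Otherwise start a new trial.

In each trial, every self-avoiding walk in $W$ is output with the same probability $2^{-q}$. So the output is exactly uniform. Each trial takes polynomial time and succeeds with probability at least $\frac12\cdot\frac12=\frac14$. The expected number of trials is therefore at most $4$. More than $3n$ trials are needed with probability at most $(3/4)^{3n}<2^{-n}$. ∎

This completes the proofs of Theorems A and B.

## 4. Remarks

The following consequences are not needed above.

**Constant memory suffices for Theorem A.** If $k=O(n^{1-\varepsilon})$ and $\ell$ is fixed, Proposition 3 gives
$$p_k/w_k\ge 1-O\big(n^{1-\varepsilon(\ell+1)}\big).$$
So for any constant $\ell$ with $\ell+1>1/\varepsilon$, a uniform admissible walk is self-avoiding with probability $1-o(1)$. This recovers the estimate of [8, §4], and the table then has only $O(n^3)$ states. The shorter proof thus also justifies the algorithm with the parameters used in [8].

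**Exact length and approximate counting.** Proposition 3 holds for each $k\le n/100$ separately, and $w_k>0$ in this range by Lemma 1. Allowing the walk to stop in (1) only at $t=L=n+2k$ therefore gives an exact sampler for that one length. With $0<\delta<1$ and $\ell=\lceil\log_2(2n/\delta)\rceil$, we have $(1-\delta)w_k\le p_k\le w_k$. So the table approximates $p_k$ deterministically, in time polynomial in $n$ and $1/\delta$.

**Rectangular grids.** Theorem B also holds for walks confined to an axis-parallel rectangle that contains $0$ and $z$ and has at least two rows and two columns. Only the detour needs checking. If $c=b$, it stays in the bounding box of its endpoints. If $c=a$, then either it or the detour $a,a,-b,a,b$ on the other side stays in the rectangle. The second detour also has distinct vertices and the same sequence of heights, so the count in Lemma 1 is unchanged.

## References

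1. I. Bezáková, R. Curticapean, H. Dell and F. V. Fomin, *Finding detours is fixed-parameter tractable*, ICALP 2017; arXiv:1607.07737.
2. J. T. Chayes and L. Chayes, *Ornstein–Zernike behavior for self-avoiding walks at all noncritical temperatures*, Comm. Math. Phys. 105 (1986), 221–238.
3. M. E. Fisher and M. F. Sykes, *Excluded-volume problem and the Ising model of ferromagnetism*, Phys. Rev. 114 (1959), 45–58.
4. T. Hara, G. Slade and A. D. Sokal, *New lower bounds on the self-avoiding-walk connective constant*, J. Stat. Phys. 72 (1993), 479–517; arXiv:hep-lat/9302003.
5. H. Kesten, *On the number of self-avoiding walks*, J. Math. Phys. 4 (1963), 960–969.
6. N. Madras and G. Slade, *The Self-Avoiding Walk*, Birkhäuser, 1993.
7. A. Nijenhuis and H. S. Wilf, *Combinatorial Algorithms*, 2nd ed., Academic Press, 1978.
8. W. Pegden and A. Sevekari, *Direct sampling of short paths for contiguous partitioning*, arXiv:2307.05042 (2023).
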